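\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Inequivalent Quantizations of the Skyrme Field}

\vspace{25pt}
{\Large Abstract}
\end{center}

The collective coordinates of a Skyrmion have infinitely many quantizations, labelled by an induced spin. We ask which of them come from the field theory, where a quantization with finitely many components is an equivariant vector bundle over the space of all fields. For every number of flavours and every baryon number, we prove that each rational Chern root of such a bundle is the sum of a spin weight, a flavour weight and an integer multiple of the Wess-Zumino class. This determines the irreducible quantizations that survive for hedgehog and toroidal Skyrmions. For the $B=2$ torus exactly four survive. If the local chiral currents also act, the induced gauge field is projectively flat, which excludes the meron.

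\section{Introduction}

A system on a coset space $G/H$ has one quantization for each irreducible representation of $H$ \cite{Mackey}, and the nontrivial ones carry an induced spin and an induced gauge field \cite{LL,OK,MT}. Ikemori, Kitakado, Nakatani, Otsu and Sato \cite{IKNOS} applied this to the collective coordinate $A\in S^3$ of the SU(2) Skyrmion. Besides the quantization of Adkins, Nappi and Witten (ANW) \cite{ANW}, they found two others that contain the nucleon and the $\Delta$. Both have induced spin $S=1$, and the gauge field is a meron or an instanton. The three give different predictions, and quantum mechanics on $S^3$ does not choose among them. The field theoretical origin of the induced terms was left open, with the Wess-Zumino (WZ) term as a candidate.

Garrahan and Kruczenski \cite{GK} obtained induced representations from vibrational modes, that is, in a neighbourhood of the soliton. On the whole space of fields, the quantizations by \emph{line} bundles are understood. They are those of Finkelstein and Rubinstein (FR) \cite{FR} and of the WZ term \cite{Witten}. Auckly and Speight \cite{AS} classified them for general domains and targets, and their restrictions to symmetric Skyrmions can be computed \cite{Krusch,CH}. A line bundle cannot carry an induced spin, however, and we know of no corresponding result in higher rank.

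Here we treat bundles of any finite rank, for any number of flavours $N$ and any baryon number $B$. Theorem 1 assumes only rotation and flavour symmetry. It shows that rational characteristic classes cannot distinguish such a bundle from a combination of WZ line bundles and constant multiplets. As a result, infinitely many quantizations of the collective coordinates have no field theoretical origin of finite rank. Theorem 2 adds the local current algebra and decides among the three cases of \cite{IKNOS}.

Theorem 1 resembles the theorem of Adams and Mahmud on maps between classifying spaces \cite{AM}, and the use of large primes is borrowed from that subject. The new ingredient is a supply of Skyrme fields with cyclic symmetry, on which the Chern polynomial can be tested at almost every rational point.

Sec.~2 recalls the quantizations on $S^3$, and Sec.~3 describes the space of fields. Sec.~4 contains the results, and Sec.~5 discusses their scope. Two topological lemmas are proved in the Appendix.

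\section{Quantum mechanics on $S^3$}

In the quantization of $G/H$ labelled by a representation $\sigma$ of $H$, wave functions are sections of the bundle $G\times_H\sigma$. For the two-flavour hedgehog, $G=\SU(2)\times\SU(2)$ consists of pairs $(R,V)$ of a rotation and an isorotation, and $H=\{(R,\pm R)\}$. The labels are a spin $S$ and the value $\epsilon=\pm$ on $(1,-1)$. A wave function is a function $\psi(A)$ on $S^3$ of parity $\epsilon$ with $2S+1$ components, and
\begin{equation}
I_i=I_i^{\rm ANW},\qquad J_i=J_i^{\rm ANW}+S_i,\qquad (J^{\rm ANW})^2=I^2 .
\end{equation}
The nucleon, with $(I,J)=(\frac12,\frac12)$, occurs only for $\epsilon=-$ and $S=0,1$.

Two invariant connections differ by a vector operator on the spin $S$ multiplet, which is a multiple of $S_i$. For $S>0$ the invariant connections therefore form a one-parameter family,
\begin{equation}\label{D}
D_i=J_i^{\rm ANW}+\kappa S_i,\qquad
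[D_i,D_j]-i\varepsilon_{ijk}D_k=-i\kappa(1-\kappa)\varepsilon_{ijk}S_k .
\end{equation}
With soliton mass $M$ and moment of inertia $\lambda$, the Hamiltonian is
\begin{equation}\label{Ham}
\mathcal H=M+\frac{D^2}{2\lambda}
=M+\frac1{2\lambda}\left[(1-\kappa)I^2+\kappa J^2-\kappa(1-\kappa)S^2\right],
\end{equation}
a form familiar from the bound state approach \cite{CK}.

The meron of \cite{IKNOS} is $\kappa=\frac12$, and the instanton is $\kappa=1$. (At $\kappa=1$, eq.~(\ref{Ham}) agrees with the expression in \cite{IKNOS} only for $I=J$, which is the case used there.) By (\ref{D}) the connection is flat exactly for $\kappa=0,1$. At $\kappa=0$ the multiplet is a decoupled spin. At $\kappa=1$ it is a decoupled isospin, as one sees by multiplying $\psi(A)$ by the spin $S$ matrix of $A$.

\section{Skyrme model}

Let $Q_B$ be the space of continuous maps $U:\R^3\cup\{\infty\}=S^3\to\SU(N)$ of degree $B$ with $U(\infty)=1$. The group $G=\SU(2)\times\SU(N)$ acts by
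\begin{equation}
((R,V)U)(\vec x)=V\,U(R^{-1}\vec x)\,V^{-1},
\end{equation}
where $R$ rotates $\vec x$ by conjugating $\vec x\cdot\vec\tau$. This action respects pointwise products, and degrees add under such products.

By a \emph{quantization of rank $d$} we mean a $G$-equivariant complex vector bundle $E\to Q_B$ of finite rank $d$. If $H$ is the symmetry group of a field $U$, the fibre $E_U$ is a representation of $H$. It labels the quantization that $E$ induces on the collective coordinates $G/H$. A representation of $H$ that arises in this way is said to \emph{extend}. For example, a representation $\rho$ of $G$ gives the product bundle $Q_B\times\rho$, which we call a \emph{spectator} and also denote by $\rho$.

The Chern classes of $E$ lie in $H_G^*(Q_B)=H^*(EG\times_GQ_B)$. Let $\pm u/2$ be the Chern roots of the spinor representation. Let $v_1,\dots,v_N$, with $\sum v_i=0$, be those of the fundamental flavour representation, and $\sigma_j(v)$ their elementary symmetric functions. Gluing the two ends of $[0,1]\times\mathbb C^N$ by $U(\vec x)$ gives an equivariant bundle $\mathcal F$ on $Q_B\times S^3\times S^1$. With $s_j=j!\,\mathrm{ch}_j$, which is an integral class, we put
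\begin{equation}
X_l=\frac1{l+2}\int_{S^3\times S^1}s_{l+2}(\mathcal F)\in H_G^{2l}(Q_B;\Q),\qquad 1\le l\le N-2 .
\end{equation}

\begin{lemma}
$H_G^*(Q_B;\Q)$ is the polynomial ring on $u^2$, $\sigma_2(v),\dots,\sigma_N(v)$ and $X_1,\dots,X_{N-2}$. Each group $H^j_G(Q_B;\Z)$ is finitely generated.
\end{lemma}

Equivariant line bundles are classified by $H_G^2(Q_B;\Z)$ \cite{LMS}, which equals $H^2(Q_B;\Z)$ because $G$ is 2-connected. For $N=2$ this group is $\Z_2$. It is generated by the FR bundle $L_{\rm FR}$, on which $(1,-1)$ acts as $(-1)^B$ \cite{Krusch}. For $N\ge3$ it is $\Z$, generated by the WZ bundle $L$ \cite{Witten,AS}. By Bott's theorem $\mathrm{ch}_3$ integrates to $\pm1$ on the generator of $\pi_5(\SU(N))=\pi_2(Q_B)$, so we may take
\begin{equation}
c_1(L)=\xi\equiv\tfrac12X_1 .
\end{equation}

We shall need fields with axial symmetry. For $n\in\Z^N$ let $\nu_i=n_i-\frac1N\sum_jn_j$, and consider the circle in $G$ given by
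\begin{equation}
\gamma_n(\theta)=\left(e^{i\theta\tau_3/2},\ e^{i\theta\,\mathrm{diag}(\nu)}\right).
\end{equation}
For $j\in\Z$, the SU(2) field
\begin{equation}
W_j=\exp\left[iF(r)\left(\tau_1\sin\vartheta\cos j\varphi+\tau_2\sin\vartheta\sin j\varphi+\tau_3\cos\vartheta\right)\right],
\end{equation}
with $F(0)=\pi$ and $F(\infty)=0$, has degree $j$. It is diagonal on the $x_3$ axis, and we orient the axis so that its diagonal entries have winding numbers $(1,-1)$.

Let $W^{(i)}$ be $W_{n_i-n_N}$ placed in rows and columns $i$ and $N$. It is fixed by $\gamma_n$. For $m\in\Z^N$ with $\sum m_i=0$, the product
\begin{equation}\label{Unm}
U_{n,m}=\prod_{i<N}\left(W^{(i)}\right)^{m_i}
\end{equation}
is then fixed by $\gamma_n$ and has degree $\sum m_in_i$. It is diagonal on the axis, with winding numbers $m_i$.

A field fixed by a subgroup $C\subset G$ defines a restriction map $H_G^*(Q_B)\to H^*(BC)$. We use two kinds of subgroup:
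\begin{itemize}
\item[(a)] the circle $\gamma_n$, with rational coefficients;
\item[(b)] for $\sum n_i=0$ and a prime $p>N$, the group of order $p$ generated by $\gamma_n(2\pi(p+1)/p)$, with coefficients in $\mathbb F_p$.
\end{itemize}
In both cases let $t\in H^2(BC)$ be the Chern class of the character $e^{i\theta}$. It is not a zero divisor.

\begin{lemma}
Suppose that $U$ is fixed by $C$ and is diagonal on the axis, with winding numbers $m_i$. Then the restriction map is
\begin{equation}\label{loc}
u\mapsto t,\qquad v_i\mapsto\nu_it,\qquad X_l\mapsto\Big(\sum_im_i\nu_i^{\,l+1}\Big)t^l .
\end{equation}
\end{lemma}

\section{Inequivalent quantizations}

\subsection{General case}

We write a weight of $\SU(N)$ as $b=(b_1,\dots,b_N)$, with $\sum b_i=0$ and $b_i-b_j\in\Z$.

\begin{theorem}
Let $N\ge2$ and $B\in\Z$, and let $E$ be a quantization of rank $d$. There is a unique multiset $\Lambda$ of $d$ triples $(a,b,k)$ such that, in rational cohomology,
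\begin{equation}\label{main}
P(z)\equiv\sum_{j=0}^d(-1)^jc_j(E)\,z^{d-j}=\prod_{(a,b,k)\in\Lambda}\left(z-au-b\cdot v-k\xi\right).
\end{equation}
Here $a\in\frac12\Z$, $b$ is a weight of $\SU(N)$, and $k\in\Z$, with $k=0$ for $N=2$. The multiset is invariant under $a\to-a$ and under permutations of the $b_i$.

Consequently there are virtual representations $\rho_k$ of $G$, with nonnegative weight multiplicities, such that
\begin{equation}\label{iso}
E_U=\sum_kL_U^{\,k}\otimes\rho_k
\end{equation}
in the representation ring of every closed connected subgroup that fixes a field $U\in Q_B$.
\end{theorem}

We call $\Lambda$ the \emph{type} of $E$. Every sum $\bigoplus L^k\otimes\rho_k$ with true representations $\rho_k$ is a quantization, and has the corresponding type. Note that $X_2,\dots,X_{N-2}$ never occur in (\ref{main}).

The proof uses two standard facts of number theory.
\begin{itemize}
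\item[(F)] A monic polynomial over $\Q$ that is a product of linear factors modulo all but finitely many primes is such a product over $\Q$. This follows from the Frobenius-Chebotarev density theorem \cite{Neukirch}.
\item[(H)] Given finitely many irreducible polynomials in $\Q[y_1,\dots,y_s,z]$ of positive degree in $z$, the points $y\in\Q^s$ at which all remain irreducible are Zariski dense. This is Hilbert's irreducibility theorem \cite{Lang}.
\end{itemize}

\begin{proof}
By Lemma 1, $P=P(z;u,v,X)$ is a polynomial with rational coefficients. It is homogeneous of degree $d$ when $z,u,v_i$ have degree one and $X_l$ has degree $l$. Since the integral cohomology is finitely generated in each degree, the $d$ identities that express the $c_j(E)$ as polynomials already hold with coefficients in $\Z[1/e]$, for some positive integer $e$. They can therefore be reduced modulo every large prime.

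\emph{Step 1: splitting at rational points.} Choose distinct $\nu_1,\dots,\nu_N\in\Q$ with sum zero, and any $y_1,\dots,y_{N-2}\in\Q$. The Vandermonde system
\begin{equation}\label{vdm}
\sum_im_i=0,\qquad\sum_im_i\nu_i=B,\qquad\sum_im_i\nu_i^{\,l+1}=y_l\quad(1\le l\le N-2)
\end{equation}
has a solution $m\in\Q^N$. Let $p>N$ be a prime that divides neither $e$ nor any denominator of the $\nu_i$ and $m_i$. Choose integers $n_i\equiv\nu_i$ and $m'_i\equiv m_i \pmod p$ with $\sum n_i=\sum m'_i=0$.

The field $U_{n,m'}$ has degree $B'\equiv B\pmod p$. Let $g$ generate the group $C$ of kind (b); it rotates space by $2\pi/p$. Take a field $U'$ of degree $(B-B')/p$ that equals 1 outside a small ball off the axis, so small that its $p$ rotated copies are disjoint. Then
\begin{equation}
U=U_{n,m'}\prod_{s=0}^{p-1}(g^sU')
\end{equation}
lies in $Q_B$, is fixed by $C$, and agrees with $U_{n,m'}$ on the axis.

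The fibre $E_U$ is a sum of characters of $C$, with Chern classes $w_1t,\dots,w_dt$ for some $w_j\in\mathbb F_p$. By Lemma 2 and (\ref{vdm}),
\begin{equation}
P(z;1,\nu,y)\equiv\prod_j(z-w_j)\pmod p .
\end{equation}
This holds for all but finitely many $p$. By (F), $P(z;1,\nu,y)$ splits into linear factors over $\Q$.

\emph{Step 2: splitting as a polynomial.} Factor $P(z;1,v,X)$ into irreducible polynomials over $\Q$, each monic in $z$. By (H) they all remain irreducible at some rational point with distinct $\nu_i$. By Step 1 each of them therefore has degree one in $z$.

Each of these $d$ factors has weighted degree at least one, and their product has weighted degree $d$. So each has weighted degree exactly one, and is of the form $z-a-b\cdot v-k\xi$ with rational coefficients and $\sum b_i=0$. Restoring $u$ by homogeneity gives (\ref{main}). Unique factorization gives the uniqueness of $\Lambda$. It also gives the invariance of $\Lambda$, because $P$ is even in $u$ and symmetric in the $v_i$.

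\emph{Step 3: integrality.} The centre of $G$ acts trivially on $Q_B$, so $E$ is a direct sum of equivariant subbundles on which the centre acts by characters. We may treat each summand separately.

For integer vectors with $\sum m_i=0$ and $\sum m_in_i=B$, Lemma 2 shows that $\gamma_n(\theta)$ acts on the fibre over $U_{n,m}$ with eigenvalues $e^{i\theta w}$, where
\begin{equation}
w=a+b\cdot\nu+\frac k2\sum_im_i\nu_i^2,\qquad(a,b,k)\in\Lambda .
\end{equation}
Since $\gamma_n(2\pi)$ is central, $w$ modulo $\Z$ depends neither on the triple nor on $m$.

Take $n=(1,0,\dots,0)$ and $m=(B,-B,0,\dots,0)$. Replacing $a$ by $-a$ shows that $2a\in\Z$. Exchanging $b_1$ and $b_2$ shows that $b_1-b_2\in\Z$, and by permutation invariance all $b_i-b_j$ are integers.

For $N\ge3$ take $n=(2,1,0,\dots,0)$ and the same $m$. Adding $(1,-2,1,0,\dots,0)$ to $m$ preserves the degree and changes $w$ by $k$. Hence $k\in\Z$.

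\emph{Step 4: the fibres.} For each $k$, the pairs $(a,b)$ form a Weyl-invariant multiset of weights of $G$. This is the character of a virtual representation $\rho_k$. By (\ref{main}), $\mathrm{ch}\,E=\sum_k\mathrm{ch}(L^k\otimes\rho_k)$. Restrict this identity to a closed connected subgroup that fixes $U$. The Chern character is injective on the representation ring of a compact connected Lie group, so (\ref{iso}) follows.
\end{proof}

\subsection{Hedgehog case}

Let $B=1$, and let $U_0$ be $W_1$ placed in the upper left block. For $N\ge3$, Schur's lemma shows that its symmetry group consists of the elements
\begin{equation}
\left(R,\ \mathrm{diag}(e^{i\phi}R,\,V')\right),\qquad V'\in\mathrm U(N-2),\quad e^{2i\phi}\det V'=1 .
\end{equation}
Thus $H=\SU(2)\times K$, where $K$ is the connected group of pairs $(e^{i\phi},V')$. The irreducible quantizations of $G/H$ are labelled by a spin $S$ and an irreducible representation $\eta$ of $K$. The one-dimensional $\eta$ are the characters $e^{ik\phi}$. For $N\ge4$ there are infinitely many others, on which $\SU(N-2)$ acts nontrivially.

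\begin{corollary}
(i) For $N\ge3$, $(S,\eta)$ extends if and only if $\eta=e^{ik\phi}$ for some $k\in\Z$. Every extension has the type of $L^k$ times a spin $S$ spectator.

(ii) For $N=2$, every $(S,\epsilon)$ extends. For $S=\frac12$ and $S=1$ there are exactly two types of extension, that of a spin spectator and that of an isospin spectator.
\end{corollary}

\begin{proof}
(i) The hedgehog is fixed by every $\gamma_n$ with $n_1-n_2=1$, and has $m=(1,-1,0,\dots,0)$. By Lemma 2, $\xi$ restricts to $\frac12(\nu_1+\nu_2)t$. Hence $L_{U_0}$ is the character $e^{i\phi}$, which is the usual hypercharge constraint. So $L^k$ times a spin $S$ spectator induces $(S,e^{ik\phi})$.

Conversely, let $E_{U_0}$ be irreducible. The flavour generator $\mathrm{diag}(N-2,N-2,-2,\dots,-2)$ is central in $H$, so it acts as a scalar. By (\ref{iso}) its eigenvalues are
\begin{equation}
N(b_1+b_2)+(N-2)k,\qquad(a,b,k)\in\Lambda .
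\end{equation}
Permuting the entries of $b$ shows that $b_i+b_j$ is the same for all pairs $i\ne j$. For $N\ge3$ this forces $b=0$, and then $k$ is constant on $\Lambda$. By (\ref{iso}), $\eta=e^{ik\phi}$ and the $a$ are the weights of spin $S$.

(ii) A spin or isospin spectator induces $S$, and tensoring with $L_{\rm FR}$ reverses $\epsilon$. For $N=2$ we write $b$ for the isospin weight $b_1$. A pair $(a,b)$ with $ab\ne0$ has four distinct images under sign changes. So if $d\le3$, either all $a$ or all $b$ vanish. By (\ref{iso}) the numbers $a+b$ are the weights of spin $S$.
\end{proof}

For $S=1$, Lemma 1 alone would allow $c_2(E)=-\alpha u^2-\beta(v_1-v_2)^2$, and the restriction to $S^3$ fixes only $\alpha+\beta=1$. Theorem 1 adds $\alpha\beta=0$. In this sense the induced spin belongs wholly to spin or wholly to isospin, although $S^3$ cannot tell which.

\subsection{Torus case}

Let $N=2$ and $B\ge2$. The symmetry group $H_B$ of $W_B$ is generated by the circle $(e^{i\theta\tau_3/2},e^{iB\theta\tau_3/2})$, the element $(1,-1)$, and the flip $(i\tau_1,i\tau_1)$. For $B=2$ this is the symmetry of the toroidal Skyrmion used for the deuteron \cite{BC}.

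The circle and $(1,-1)$ generate an abelian subgroup of index two, and the flip inverts the circle. So $H_B$ has four characters and an infinite family of two-dimensional irreducible representations $(w,\epsilon)$. Here $\pm w$, with $w=\frac12,1,\frac32,\dots$, are the weights of the circle, and $\epsilon$ is the value on $(1,-1)$.

\begin{corollary}
For odd $B$, $(w,\epsilon)$ extends if and only if $w=\frac12$ or $w=\frac B2$. For even $B$, only $(\frac12,+)$ and $(\frac B2,-)$ extend. The characters that extend are the trivial one and that of $L_{\rm FR}$. For $B=2$, exactly four irreducible representations extend.
\end{corollary}

\begin{proof}
The statement on characters is the classification of line bundles. In rank two, invariance under sign changes gives $\Lambda=\{\pm(a,0)\}$ or $\{\pm(0,b)\}$.

The space $Q_B$ also contains a spherically symmetric hedgehog, with $F(0)=B\pi$. By (\ref{iso}) at that field, $\pm(a+b)$ are the weights of a two-dimensional representation of SU(2). So $|a+b|$ is $0$ or $\frac12$. By (\ref{iso}) at the torus, $w=|a+Bb|$. Since $w\ne0$, we get $w=\frac12$ or $w=\frac B2$.

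The spin and isospin doublets induce $(\frac12,+)$ and $(\frac B2,-)$. For odd $B$, tensoring with $L_{\rm FR}$ reverses $\epsilon$.

For even $B$, the element $(-1,1)$ lies on the circle and acts as $(-1)^{2a}$. The element $(-1,-1)$ lies in the SU(2) of the hedgehog and acts as $(-1)^{2a+2b}$. The central character is constant on $Q_B$, so $\epsilon=(-1)^{2b}$.

Finally, for $B=2$ the flip acts on $L_{\rm FR}$ as $-1$ \cite{BC,Krusch}, so the two characters are distinct.
\end{proof}

For $B=2$, the multiplet $(I,J)=(0,1)$ restricts to the sum of the FR character and $(1,+)$. By Frobenius reciprocity, exactly these two irreducible quantizations of the torus contain a deuteron. This parallels the ambiguity $S=0,1$ for the nucleon, but here topology resolves it, because $(1,+)$ does not extend.

The same decomposition shows that $(1,+)$ is the restriction of a formal difference of two bundles, the spin 1 spectator minus $L_{\rm FR}$. Its exclusion therefore cannot be seen in $K$-theory.

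\subsection{Meron and instanton cases}

We turn to the connection, which the type does not fix. In this subsection the fields are smooth and equal to 1 outside a compact set, and the bundles are smooth and Hermitian.

Global symmetry allows every value of $\kappa$. To see this for $N=2$, take an isospin $S$ spectator with generators $T^a$ and the connection
\begin{equation}\label{nonlocal}
d+c\,T^a\!\int d^3x\ \mathrm{tr}\,\tau^a\!\left(U^\dagger\delta U+U\delta U^\dagger\right),\qquad c\in\R .
\end{equation}
It is invariant under $G$ and translations. On a hedgehog with $\delta U=[\frac i2\vec\omega\cdot\vec\tau,U]$, the integral equals $-\frac{32\pi i}3\,\omega^a\int r^2\sin^2F\,dr$. So $\kappa-1$ is a nonzero multiple of $c$, and the meron is obtained for one value of $c$. This coupling is nonlocal, since a single variable $T^a$ interacts with the field at all points.

On $S^3$ the momenta are the generators of a transitive symmetry group \cite{OK}. For the field, this role belongs to the local chiral currents. Let $\mathfrak c$ be the Lie algebra of smooth compactly supported maps $\R^3\to\mathfrak{su}(N)$. For $f\in\mathfrak c$ define the vector fields
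\begin{equation}
\delta^L_fU=-fU,\qquad\delta^R_fU=Uf .
\end{equation}
They form two commuting copies of $\mathfrak c$, and each copy gives every tangent vector exactly once. Lifting either copy to $E$ is therefore the same as choosing a connection.

We say that $E$ \emph{admits local currents} if translations act on it unitarily, and it has two unitary connections $\nabla^L,\nabla^R$, invariant under $G$ and translations, such that $j_L(f)=\nabla^L_{\delta^L_f}$ and $j_R(f)=\nabla^R_{\delta^R_f}$ satisfy
\begin{equation}\label{CA}
\begin{gathered}
{}[j_L(f),j_L(g)]\simeq j_L([f,g]),\qquad[j_R(f),j_R(g)]\simeq j_R([f,g]),\\
[j_L(f),j_R(g)]\simeq0 .
\end{gathered}
\end{equation}
Here $\simeq$ means equality up to a scalar function of $U$, which allows for the Schwinger terms of the WZ action. The \emph{induced connection} is $\frac12(\nabla^L+\nabla^R)$. On $S^3$ the same prescription, with the generators $I_i$ and $J_i$ as currents, is the average of $\kappa=0$ and $\kappa=1$, which is the meron.

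\begin{theorem}
If $E$ has finite rank and admits local currents, then $\nabla^L-\nabla^R$ is scalar and the induced connection has scalar curvature. In particular, let $N=2$ and $B=1$, and let the induced spin $S>0$ be irreducible. Then $\kappa=0$ or $\kappa=1$, and both values occur.
\end{theorem}

\begin{proof}
The second relation in (\ref{CA}) says that $\nabla^R$ has scalar curvature. Write
\[
j_L(f)\simeq\nabla^R_{\delta^L_f}+\pi(f),
\]
where $\pi(f)$ is a traceless endomorphism of $E$. The third relation says that $\nabla^R\pi(f)$ is scalar, and hence zero. The first relation then gives $\pi([f,g])=[\pi(f),\pi(g)]$.

Fix $U$, and let $f_y$ be the translate of $f$ by $y\in\R^3$. Translate the fibre $E_U$ by $y$ and bring it back by $\nabla^R$ parallel transport. This gives a unitary operator $T_y$ on $E_U$ with
\[
\pi(f_y)=T_y\,\pi(f)\,T_y^{-1}.
\]
Given $f$ and $g$, choose points $y_1,y_2,\dots$ so far apart that $f_{y_i}$ and $g_{y_j}$ have disjoint supports for $i\ne j$. Since $\mathrm U(d)$ is compact, we may assume that $T_{y_i}\to T$. Then
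\begin{equation}
0=[\pi(f_{y_i}),\pi(g_{y_{i+1}})]\ \longrightarrow\ T\,[\pi(f),\pi(g)]\,T^{-1}.
\end{equation}
So $\pi$ vanishes on commutators. These span $\mathfrak c$, because $\mathfrak{su}(N)$ is simple and $h[X,Y]=[hX,\chi Y]$ for a cutoff $\chi$ equal to 1 on the support of the function $h$. Thus $\pi=0$, which proves the first statement.

On the collective sphere the curvature (\ref{D}) is traceless, so it must vanish, and $\kappa(1-\kappa)=0$. The spin and isospin spectators with the trivial connection, tensored with $L_{\rm FR}$ if necessary, give $\kappa=0$ and $\kappa=1$.
\end{proof}

The vanishing of $\pi$ is also what one expects from the classification of bounded representations of $\mathfrak c$ by evaluations at points \cite{JN}.

Theorem 2 excludes the meron, and identifies the $S=1$ instanton case of \cite{IKNOS} on $S^3$ as a decoupled isospin triplet. By (\ref{Ham}), its nucleon is degenerate with a multiplet $(I,J)=(\frac32,\frac12)$. In the remaining case $S=1$, $\kappa=0$, the nucleon is degenerate with $(\frac12,\frac32)$. Hence, \emph{among the irreducible quantizations of the hedgehog induced by local currents, that of ANW is the only one in which the nucleon occurs and is alone in its energy level.}

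The spectator realizations also give the value of $g_A$, which was postponed in \cite{IKNOS}. Their axial current is that of the Skyrme Lagrangian. At leading order it involves $\mathrm{tr}(\tau_iA^\dagger\tau_aA)$, as does the isovector magnetic moment. For $S=1$ its nucleon matrix element is multiplied by $\langle J^{\rm ANW}\!\cdot J\rangle/J^2=-\frac13$. The N and $\Delta$ masses in (\ref{Ham}) are those of ANW, so the fitted couplings are unchanged and $g_A=-\frac13g_A^{\rm ANW}$.

Table 1 collects the results.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}\hline
Skyrmion & on $G/H$ & from the field theory\\\hline
hedgehog, $N=2$ & $(S,\epsilon)$ & all; two types for $S=\frac12,1$\\\hline
hedgehog, $N=3$ & $(S,e^{ik\phi})$ & all; one type each\\\hline
hedgehog, $N\ge4$ & $(S,\eta)$ & only $\eta=e^{ik\phi}$; one type each\\\hline
torus, $N=B=2$ & 4 characters, $(w,\epsilon)$ & trivial, FR, $(\frac12,+)$, $(1,-)$\\\hline
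connection on $S^3$ & $\kappa\in\R$ & $\kappa=0,1$ with local currents\\\hline
\end{tabular}
\caption{Irreducible quantizations of the collective coordinates, and those induced by a bundle of finite rank on the space of fields.}
\end{table}

\section{Summary and discussions}

The field theory restricts the quantization of Skyrmions much more than the collective coordinates do. In any finite rank, and for all $N$ and $B$, the rational characteristic classes are built from spin weights, flavour weights and the WZ class alone. This answers the question of \cite{IKNOS} about the WZ term. For $N\ge3$ it supplies the abelian charge of an irreducible hedgehog quantization, while the induced spin has the type of a spectator. For $N=2$ the meron can be produced by the nonlocal coupling (\ref{nonlocal}), but not by local currents.

Theorem 1 concerns rational Chern classes and connected symmetry groups. It does not assert that $E$ is isomorphic to $\bigoplus L^k\otimes\rho_k$, or that the $\rho_k$ are always true representations. The corollaries need neither statement. The theorem also does not determine the fibres over Skyrmions with only finite symmetry, such as those with $B=3$ and $B=4$.

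Finite rank is used in both theorems. An additional dynamical field gives a fibre of infinite dimension, and a finite set of its levels may separate from the rest near the soliton. The induced spins of \cite{GK,CK} are of this local kind. Our results show that a multiplet excluded in Table 1 cannot remain separated from all other levels over the whole space of fields. It would be interesting to locate the level crossings that this forces.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix}

\emph{Proof of Lemma 1.} Let $x_3,x_5,\dots,x_{2N-1}$ be the primitive generators of $H^*(\SU(N);\Q)$, and let $\mathrm{ev}:Q_B\times S^3\to\SU(N)$ be the evaluation map. The ring $H^*(Q_0;\Q)$ is polynomial on the classes $\int_{S^3}\mathrm{ev}^*x_{2l+3}$ with $1\le l\le N-2$ \cite{AS}. Multiplication by a fixed field is a homeomorphism $Q_0\to Q_B$. It preserves these classes because the $x_j$ are primitive, so the same description holds for $Q_B$.

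If the group action is forgotten, $\int_{S^1}s_j(\mathcal F)$ is the pullback by $\mathrm{ev}$ of the cohomology suspension of $s_j$. The suspension kills products and sends $c_j$ to $\pm x_{2j-1}$, while $s_j=\pm jc_j$ modulo products. Hence the $X_l$ restrict to polynomial generators on the fibre of
\begin{equation}
Q_B\to EG\times_GQ_B\to BG .
\end{equation}
The Leray-Hirsch theorem gives the stated ring.

The topological group $Q_0$ has finitely generated homotopy groups $\pi_{i+3}(\SU(N))$. By Serre's theorem its homology groups are finitely generated. The same holds for $BG$, and hence for the total space. \qed

\medskip
\emph{Proof of Lemma 2.} The images of $u$ and $v_i$ are read off from the definition of $\gamma_n$. For $X_l$ we use localization \cite{AB,Quillen}.

The fixed set of $C$ in $Y=S^3\times S^1$ is the two-torus $\Phi=(\text{axis}\cup\{\infty\})\times S^1$. Its normal bundle is trivial, with equivariant Euler class $t$. Outside $\Phi$ the action has finite stabilizers in case (a) and is free in case (b). So the Gysin map $i_!:H_C^*(\Phi)\to H_C^{*+2}(Y)$ becomes surjective when $t$ is inverted. If $\alpha=i_!\beta$, then $i^*\alpha=t\beta$ and $\int_Y\alpha=\int_\Phi\beta$. Since $t$ is not a zero divisor in $H^*(BC)$, every $\alpha\in H_C^*(Y)$ satisfies
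\begin{equation}
t\int_Y\alpha=\int_\Phi i^*\alpha .
\end{equation}

The field $U$ is diagonal on the axis, so $\mathcal F|_\Phi$ is a sum of line bundles. Their equivariant Chern classes are $\nu_it+m_i\omega$, where $\omega$ generates $H^2(\Phi)$. We orient $Y$, once and for all, so that $\int_\Phi\omega=1$. Then
\begin{equation}
t\int_Ys_{l+2}(\mathcal F)=\int_\Phi\sum_i(\nu_it+m_i\omega)^{l+2}=(l+2)\sum_im_i\nu_i^{\,l+1}\,t^{l+1}.
\end{equation}
In case (b), $l+2\le N<p$ is invertible. Dividing by $(l+2)t$ gives (\ref{loc}). \qed

\end{document}
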